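\documentclass[12pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\boxdim}{\dim_\square}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Circle Squaring by Rounding Modulo One]{Circle Squaring by Rounding Modulo One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
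M\'ath\'e, Noel and Pikhurko showed that a disk can be cut into finitely many pieces of positive measure, small boundary and low Borel complexity whose translates partition a square. Their theorem covers any two bounded subsets of $\R^k$ with the same positive measure and with boundaries of upper Minkowski dimension below $k$.

We give a short, self-contained proof of the general theorem. A real-valued flow is rounded by an explicit formula, so that no toast, integral flow theorem or Fourier analysis is needed. The proof also gives slightly more: for the disk and the square, the pieces are both $F_\sigma$ and $G_\delta$, and their boundaries have dimension at most $1.89$.
\end{abstract}

\maketitle

\section{Introduction}

Two subsets of $\R^k$ are \emph{equidecomposable by translations} if one has a finite partition whose parts can be translated so as to partition the other. Answering a question of Tarski~\cite{T}, Laczkovich~\cite{L90} proved that a disk and a square of equal area have this property, and he later extended this to all bounded sets of equal positive measure with small boundary~\cite{L92}. The pieces were made Lebesgue and Baire measurable by Grabowski, M\'ath\'e and Pikhurko~\cite{GMP}, and Borel by Marks and Unger~\cite{MU}.

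M\'ath\'e, Noel and Pikhurko~\cite{MNP} then squared the circle with non-null pieces that are Boolean combinations of $F_\sigma$ sets and have boundaries of upper Minkowski dimension at most $1.987$. Recently, Unger, Varadarajan and Weilacher~\cite{UVW} obtained pieces that are both $F_\sigma$ and $G_\delta$; their theorem does not address the boundaries. The purpose of this paper is to give a much shorter proof of the result of~\cite{MNP}. It turns out to deliver the conclusions of both papers at once.

\begin{theorem}\label{th:circle}
A closed disk and a closed square of equal area admit an equidecomposition by translations in which each piece is both $F_\sigma$ and $G_\delta$, has positive measure, and has boundary of upper Minkowski dimension at most $1.89$.
\end{theorem}

The general statement needs some notation. We write $\lambda$ for Lebesgue measure and $\partial X$ for the topological boundary of $X$. The \emph{upper Minkowski dimension} $\boxdim(X)$ of a bounded set $X$ is the infimum of those $s$ for which $X$ can be covered by $O(\delta^{-s})$ cubes of side $\delta$ as $\delta\to0$. Given $A,B\subseteq\R^k$, let $\cA$ be the algebra generated by the open sets and the translates of $A$ and $B$, and let $\bSigma(\cA)$ consist of the countable unions of members of $\cA$.

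\begin{theorem}\label{th:main}
Let $k\ge1$ and $0<\e\le1$. Let $A,B\subseteq\R^k$ be bounded sets with $\boxdim(\partial A),\boxdim(\partial B)<k-\e$ and $\lambda(A)=\lambda(B)>0$. Put $d:=k(\lfloor3/\e\rfloor+1)$ and let $0<\zeta<\e/(d+1)$. Then there is an equidecomposition of $A$ and $B$ by translations with all of the following properties:
\begin{enumerate}[(a)]
\item\label{it:a} every piece $X$ satisfies $\boxdim(\partial X)\le k-\zeta$,
\item\label{it:b} every piece belongs to $\bSigma(\cA)$,
\item\label{it:c} every piece has positive measure, provided that
\begin{equation}\label{eq:c}
\lambda\big(\{t\in\R^k:(A+t)\cap B\text{ is non-empty and null}\}\big)=0.
\end{equation}
\end{enumerate}
\end{theorem}

If both boundaries have dimension less than $k$, then $\e$ and $\zeta$ can be chosen in terms of $k$ and these two dimensions. Thus Theorem~\ref{th:main} contains the main result of~\cite{MNP} (Theorem~1.3 there), in which the pieces are Boolean combinations of sets in $\bSigma(\cA)$. Nothing is lost quantitatively: for a given $\e$, the value of $\zeta$ in~\cite[Section~7.1]{MNP} is at most $\e^2/(16k)$, while any $\zeta<\e^2/(5k)$ is allowed here. Part~\ref{it:b} on its own is the general equidecomposition theorem of~\cite{UVW}.

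To deduce Theorem~\ref{th:circle}, take $\e=0.995$, $d=8$ and $\zeta=0.11$. The set in~\eqref{eq:c} lies in the boundary of the convex body $B-A$, so it is null. Every member of $\bSigma(\cA)$ is $F_\sigma$, and finitely many $F_\sigma$ sets that partition a closed set are also $G_\delta$.

\subsection{Historical Background}

The proofs in~\cite{MU,MNP,UVW} follow a plan due to Marks and Unger. Laczkovich's discrepancy estimates give a bounded real-valued flow from $A$ to $B$ along the orbits of an action of $\Z^d$ on the torus. This flow is rounded to an integer-valued one, which is turned into a bijection using Voronoi cells. The rounding is the hardest step. It proceeds along a \emph{toast}, a nested family of finite sets with well separated boundaries, a notion due to Gao, Jackson, Krohne and Seward~\cite{GJKS}. Bowen, Kun and Sabok~\cite{BKS} found a simpler and more general way of rounding Borel flows, again based on toasts. In order to control the boundaries of the pieces while keeping them Borel, the proof in~\cite{MNP} interleaves three sequences of toast layers.

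\subsection{Some Ideas Behind the Proof of Theorem~\ref{th:main}}

We keep the three steps of this plan, but carry out each of them differently.

Suppose that a bounded flow $f$ has integer divergence. We look for circulations around the unit squares of $\Z^d$ whose sum agrees with $f$ \emph{modulo $1$}. Their strengths may be unbounded. This does no harm, because we can replace each strength by its fractional part, and subtracting the resulting circulations from $f$ leaves a bounded integer-valued flow. On an orbit with a chosen base point, suitable strengths are given by partial sums. Changing the base point changes them by the boundary of a $3$-chain. This lets us glue the solutions along any increasing sequence of partitions, with no condition on the shapes of the parts or on the distances between their boundaries.

For the other two steps, we dilate $A$ and $B$ and wrap them many times around the torus. Each point of the torus then carries more points of $A$ than the flow asks it to send away, so the bijection is immediate. The real-valued flow comes from Riemann sums.

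Several ingredients have precedents. Building a flow from successive averages is due to Marks and Unger~\cite{MU}, who later also used algebraic translations and one-dimensional equidistribution~\cite{MU2}. From~\cite{MNP} we take the idea of computing the integer-valued flow from local approximations to $f$, the box count in Section~\ref{sec:dim}, and the idea of obtaining Part~\ref{it:c} by giving each translation a small non-null set. Letting each orbit choose among finitely many sequences of partitions goes back to Boykin and Jackson~\cite{BJ}; see~\cite{CJMST,UVW} for related constructions. Lemma~\ref{lem:H} can be viewed as an explicit form of the vanishing of higher cohomology for hyperfinite equivalence relations (Feldman and Moore~\cite{FM}; see~\cite{BILV} for cohomology in the Borel setting). Solutions of linear equations are glued along toasts by Slutsky, Sodin and Wennman~\cite{SSW}. No result of these papers is assumed below.

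\subsection{Organisation}

Section~\ref{sec:prelim} fixes the setting and reduces the problem to finding an integer-valued flow. The real-valued flow is built in Section~\ref{sec:real} and the partitions in Section~\ref{sec:merge}. We round the flow in Section~\ref{sec:round} and verify the three parts of Theorem~\ref{th:main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Fix $k,\e,A,B,d,\zeta$ as in Theorem~\ref{th:main}. Let $m:=\lfloor3/\e\rfloor+1$, so that $m\e>3$ and $d=km\ge4$. A \emph{cube} is a closed axis-parallel cube in $\R^k$, or its image in $\T^k:=\R^k/\Z^k$. The norm $|\cdot|$ of a vector is the largest absolute value of a coordinate, and $\|g\|:=\sup_u|g(u)|$.

\subsection{Translations of the Torus}

Let $\theta:=2^{1/(m+1)}$. Let $x_1,\dots,x_d\in\R^k$ be the vectors with one coordinate in $\{\theta,\dots,\theta^m\}$ and all others zero. Since $1,\theta,\dots,\theta^m$ are linearly independent over $\Q$, these vectors generate a free action of $\Z^d$ on $\T^k$. Each orbit is a copy of $\Z^d$, from which it inherits the $\ell_\infty$-distance, denoted by $\dist$, and the lexicographic order. Let $N_r[u]$ be the set of points $v$ in the orbit of $u$ with $\dist(u,v)\le r$, and let $N_r[X]:=\bigcup_{u\in X}N_r[u]$. A \emph{discrete $r$-cube} is a translate of $\{0,\dots,r-1\}^d$ inside an orbit.

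We call $g$ an \emph{$r$-local function} of $g_1,\dots,g_l$ if $g(u)$ is determined by the values $g_j(u+v)$ for $j\le l$ and $v\in N_r[0]$. Here sets are identified with their indicator functions.

The only number theory that we need is the following classical fact (compare~\cite[Chapter~V]{C}).

\begin{lemma}\label{lem:dio}
There are positive integers $M$ and $P$ such that, for every integer $r\ge1$ and every $u\in\T^k$, each cube $Q\subseteq\T^k$ of side $r^{-m}$ contains at least one point of $N_{Mr}[u]$ and at most $P$ points of $N_{3Mr}[u]$.
\end{lemma}

\begin{proof}
All the sets involved are products over the $k$ coordinates, so we may assume that $k=1$, and also that $u=0$. For $a=(a_0,\dots,a_m)\in\R^{m+1}$ put $\ell(a):=\sum_ja_j\theta^j$.

By the pigeonhole principle, there is a non-zero $b\in\Z^{m+1}$ with $|b|=O(r)$ and $|\ell(b)|\le r^{-m}$. As $\theta^{m+1}=2$, for $0\le j\le m$ we have $\theta^j\ell(b)=\ell(b^{(j)})$ with $b^{(j)}\in\Z^{m+1}$ and $|b^{(j)}|\le2|b|$. These $m+1$ numbers are independent over $\Q$, so the vectors $b^{(j)}$ form a basis of $\R^{m+1}$. Let $t\in[0,1]$ be the centre of $Q$. Write $(t,0,\dots,0)=\sum_jc_jb^{(j)}$ and set $a:=\sum_j\lfloor c_j\rfloor b^{(j)}$. Then $|a|=O(r)$ and $|\ell(a)-t|=O(r^{-m})$. Running this argument with a large constant multiple of $r$ in place of $r$ gives $M$.

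The distance on the circle between two distinct points of $N_{3Mr}[0]$ equals $|\ell(a)|$ for a non-zero $a\in\Z^{m+1}$ with $|a|=O(r)$. The norm of the algebraic integer $\ell(a)$ is a non-zero integer, and it is the product of $\ell(a)$ and $m$ conjugates of size $O(r)$. Hence $|\ell(a)|=\Omega(r^{-m})$, which gives $P$.
\end{proof}

\subsection{Flows and Chains}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. The exterior power $\bigwedge^j\R^d$ has the usual basis $(e_I)$, indexed by the $j$-subsets $I$ of $\{1,\dots,d\}$. Let $\iota_i$ be the adjoint of $\omega\mapsto e_i\wedge\omega$. Recall that
\begin{equation}\label{eq:ext}
\iota_i\iota_j=-\iota_j\iota_i\qquad\text{and}\qquad \iota_i(e_j\wedge\omega)+e_j\wedge\iota_i\omega=\delta_{ij}\,\omega.
\end{equation}
A \emph{$j$-chain} is a function from $\T^k$, or from one orbit, to $\bigwedge^j\R^d$. It is \emph{integer-valued} if all its coordinates are. We write $\equiv$ for coordinatewise congruence modulo $1$. The \emph{divergence} of a $j$-chain $g$ is the $(j-1)$-chain
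\[
\dv g:=\sum_{i=1}^d\iota_i\nabla_ig,\qquad\text{where }\nabla_ig(u):=g(u+x_i)-g(u).
\]
The $\nabla_i$ commute, so $\dv\dv g=0$ by~\eqref{eq:ext}. Also, $\dv g(u)$ depends only on the values of $g$ on $N_1[u]$, and $\|\dv g\|\le2d\|g\|$.

A \emph{flow} is a $1$-chain $g$. We regard the $i$-th coordinate of $g(u+x_i)$ as the amount sent from $u$ to $u+x_i$, a negative amount being sent in the opposite direction. Then $\dv g(u)$ is the net amount leaving $u$.

\subsection{The Setting}\label{sec:setting}

Let $\kappa:=\zeta(d+1)/\e\in(0,1)$ and $C:=66dMP$. Fix an integer $L$ with $L^{1-\kappa}\ge C$; in particular, $L>16P$. Our scales are
\[
r_n:=L^n\qquad\text{and}\qquad s_n:=4Mr_n,\qquad n\ge0.
\]

Theorem~\ref{th:main} is invariant under dilations. We replace $A$ and $B$ by $qA$ and $qB$, keeping their names, where $q$ is a large integer to be chosen in Section~\ref{sec:F}. Until then, implicit constants do not depend on $q$. By the assumption on the original boundaries, in any grid of cubes of side $\delta\le1$ in $\R^k$,
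\begin{equation}\label{eq:box}
\text{the cubes that meet $\partial A\cup\partial B$ have total volume }O(q^{k-\e}\delta^\e).
\end{equation}
For $u\in\T^k$, let $\alpha(u)$ and $\beta(u)$ be the sizes of the \emph{fibres} $A\cap(u+\Z^k)$ and $B\cap(u+\Z^k)$. Our demand function is $\chi:=\alpha-\beta$. The original set $A$ has positive measure and null boundary, so it contains a cube. Hence, for large $q$,
\begin{equation}\label{eq:many}
\min\alpha=\Omega(q^k).
\end{equation}

We identify subsets of $\T^k$ with their preimages in $\R^k$. Let $\cS$ consist of the sets $X\subseteq\R^k$ with $\boxdim(Q\cap\partial X)\le k-\zeta$ for every cube $Q$. Let $\cD$ consist of the sets that lie in $\bSigma(\cA)$ together with their complements. Both $\cS$ and $\cD$ are translation-invariant algebras containing $A$, $B$ and all cubes. The level sets of $\chi$ are in $\cD$, since inside any bounded open set they agree with Boolean combinations of translates of $A$ and $B$.

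\subsection{Equidecompositions from Integer-Valued Flows}

\begin{lemma}\label{lem:match}
Let $F$ be an integer-valued flow with $\dv F=\chi$ and $2d\|F\|\le\min\alpha$. Then $A$ and $B$ are equidecomposable by translations from $\Z[\theta]^k$, with pieces that are Boolean combinations of translates of $A$, $B$ and the level sets of $F$.
\end{lemma}

\begin{proof}
Let $V:=\{0,\pm x_1,\dots,\pm x_d\}$, listed in a fixed order. For non-zero $v\in V$, let $\mu(u,u+v)$ be the positive part of the amount that $F$ sends from $u$ to $u+v$. Define $\mu(u,u)$ by the first of the equations
\[
\sum_{v\in V}\mu(u,u+v)=\alpha(u),\qquad\sum_{v\in V}\mu(u-v,u)=\beta(u).
\]
Then $\mu(u,u)\ge0$ by the bound on $F$, and the second equation holds because $\dv F=\alpha-\beta$. Order each fibre lexicographically in $\R^k$. Cut the fibre of $A$ over $u$ into consecutive blocks of sizes $\mu(u,u+v)$, $v\in V$, and that of $B$ into consecutive blocks of sizes $\mu(u-v,u)$, $v\in V$. Each pair $(u,u+v)$ now labels a block of $A$ and a block of $B$ of the same size. Matching these in order gives a bijection $\psi:A\to B$.

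For $z\in A$, the vector $\psi(z)-z$ lies in the finite set $T$ of those $t\in V+\Z^k$ for which $|t|$ is at most the diameter of $A\cup B$. It is determined by the values of $F$ on $N_2[z]$ and by which of the points $z+t$, $t\in T$, belong to $A$ and to $B$. So the level sets of $z\mapsto\psi(z)-z$ are the required pieces.
\end{proof}

\section{Real-Valued Flows}\label{sec:real}

\begin{lemma}\label{lem:real}
There are flows $f$ and $f_0=0,f_1,f_2,\dots$ such that $\dv f=\chi$, each $f_n$ is an $s_n$-local function of $\chi$, and
\[
\|f-f_n\|=O\big(q^{k-\e}r_n^{1-m\e}\big)\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Cut $[0,1]^k$ into cubes of side $\delta:=r_n^{-m}$. By Lemma~\ref{lem:dio}, we can pick from each of them a point $v$ that lies in $N_{Mr_n}[0]$ modulo $\Z^k$; for $n=0$ we pick $v=0$. For $g:\T^k\to\R$, let $\Phi_ng(u)$ be the average of $g(u+v)$ over these $\delta^{-k}$ choices. Then $\Phi_n\alpha(u)$ and $\Phi_n\beta(u)$ are Riemann sums for $\lambda(A)$ and $\lambda(B)$ over the grid with vertex set $u+\delta\Z^k$. Only cubes that meet $\partial A\cup\partial B$ contribute to the errors, so~\eqref{eq:box} bounds $\|\Phi_n\chi\|$. The operators $\Phi_n$ commute and do not increase the norm. Hence $\chi_n:=\Phi_n\cdots\Phi_0\chi$ satisfies $\chi_0=\chi$ and
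\[
\|\chi_n\|\le\|\Phi_n\chi\|=O\big(q^{k-\e}r_n^{-m\e}\big).
\]

Join $0$ to each chosen $v$ by a path inside $N_{Mr_n}[0]$ with at most $dMr_n$ steps $\pm x_i$. Telescoping along it writes $g-g(\cdot+v)$ as a sum of terms $\pm\dv\big(g(\cdot+v')e_i\big)$, one for each step, with $v'$ on the path. Averaging over $v$ gives a flow $T_ng$, which is an $Mr_n$-local function of $g$, with
\[
\dv T_ng=g-\Phi_ng\qquad\text{and}\qquad\|T_ng\|\le dMr_n\|g\|.
\]
Let $f_n:=\sum_{j=1}^nT_j\chi_{j-1}$. Then $\dv f_n=\chi-\chi_n$, and $f_n$ is a local function of $\chi$ of radius $M(r_1+\dots+r_n)\le s_n$. The $j$-th summand has norm $O(q^{k-\e}r_{j-1}^{1-m\e})$. These bounds decay geometrically, so $f:=\lim f_n$ is as required.
\end{proof}

\section{Merging Sequences}\label{sec:merge}

The next definition is our substitute for a toast. The point $\pi_n(u)$ will be the base point used by $u$ at stage $n$.

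\begin{defn}
A \emph{merging sequence} consists of maps $\pi_0,\pi_1,\ldots:\T^k\to\T^k$ such that, for all $u,v\in\T^k$ and $n\ge0$,
\begin{enumerate}[(M1)]
\item\label{M1} $\pi_n(N_1[u])\subseteq N_{s_n}[u]$,
\item\label{M2} if $\pi_n(u)=\pi_n(v)$, then $\pi_{n+1}(u)=\pi_{n+1}(v)$,
\item\label{M3} some $\pi_j$ is constant on $N_1[u]$.
\end{enumerate}
The least $j$ in \ref{M3} is denoted by $\tau(u)$. The \emph{history} of $u$ is the finite array of vectors $\pi_j(u+v)-u$, indexed by $0\le j\le\tau(u)$ and $v\in N_1[0]$.
\end{defn}

The base points of stage $n\ge1$ will be taken from the cube $U_n:=[0,r_n^{-m}]^k\subseteq\T^k$.

\begin{lemma}\label{lem:merge}
There are a merging sequence and sets $Z_1,Z_2,\ldots\subseteq\T^k$ such that:
\begin{enumerate}[(i)]
\item\label{it:open} the set of points with any given history is a Boolean combination of open sets,
\item\label{it:local} outside $Z_n$, we have $\tau\le n$ and the history is an $s_n$-local function of $U_1,\dots,U_n$,
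\item\label{it:small} $Z_n$ is an $s_n$-local function of $U_1,\dots,U_n$, and $\lambda(Z_n)\le r_n^{-\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$ and $p\in\{0,\dots,P\}$, let $R_{n,p}:=(1+p/P)Mr_n$. Let $\rho_{n,p}(u)$ be the lexicographically first point of $U_n\cap N_{R_{n,p}}[u]$, a set which is non-empty by Lemma~\ref{lem:dio}. Define
\begin{align*}
D_{n,p}(u)&:=\min\big\{\,|\dist(u,y)-R_{n,p}|:y\in U_n\text{ is in the orbit of }u\,\big\},\\
G_p(u)&:=\sup_{n\ge1}\big(D_{n,p}(u)-s_{n-1}\big)\in\R\cup\{\infty\}.
\end{align*}
Both functions are $1$-Lipschitz with respect to $\dist$. If $D_{n,p}(u)>s$, then the set $U_n\cap N_{R_{n,p}}[v]$ is the same for all $v\in N_s[u]$. Thus
\begin{equation}\label{eq:deep}
D_{n,p}(u)>s\quad\Longrightarrow\quad\rho_{n,p}\text{ is constant on }N_s[u].
\end{equation}

The $P+1$ open intervals of radius $Mr_n/(2P)$ around the numbers $R_{n,p}$ are disjoint and lie in $[0,3Mr_n]$. By Lemma~\ref{lem:dio}, one of them contains no distance from $u$ to a point of $U_n$. So for all $u$ and $n$ there is $p$ with $D_{n,p}(u)\ge Mr_n/(2P)\ge2s_{n-1}$. Some $p$ occurs here for infinitely many $n$, and for this $p$ we have $G_p(u)=\infty$. We may therefore define
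\[
p_n(u):=\min\{p:G_p(u)>2s_{n-1}\},\qquad\rho_n(u):=\rho_{n,p_n(u)}(u),\qquad\pi_n:=\rho_n\circ\dots\circ\rho_1,
\]
with $\pi_0$ the identity. Property \ref{M2} is clear, and \ref{M1} holds since $1+2M(r_1+\dots+r_n)\le s_n$.

For \ref{M3}, fix $u$ and take the least $p$ with $G_p(u)=\infty$. If $n$ is large, then every $v\in N_{s_{n-1}}[u]$ satisfies $G_p(v)=\infty$ and $G_{p'}(v)\le G_{p'}(u)+s_{n-1}\le2s_{n-1}$ for all $p'<p$; that is, $p_n(v)=p$. As $G_p(u)=\infty$, we can choose such an $n$ with $D_{n,p}(u)>s_{n-1}$. By~\eqref{eq:deep}, $\rho_n$ is constant on $N_{s_{n-1}}[u]\supseteq\pi_{n-1}(N_1[u])$, as required.

Let us prove~\ref{it:open}. Each set $\{D_{n,p}>s\}$ is the complement of finitely many translates of the closed set $U_n$. So it is open, and hence so is each set $\{G_p>s\}$. It follows that $\rho_n(u)-u$ takes finitely many values, each on a Boolean combination of open sets. By induction, the same holds for $\pi_n(u)-u$. Having a given history amounts to finitely many conditions on translates of these functions, which gives~\ref{it:open}.

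Next, let $Z_0:=\T^k$ and
\[
Z_n:=\{u:D_{j,0}(u)\le4s_{j-1}\text{ for all }1\le j\le n\}.
\]
This is an $s_n$-local function of $U_1,\dots,U_n$, since $R_{j,0}+4s_{j-1}\le2Mr_j$. If $u\notin Z_n$, take the least $j$ with $D_{j,0}(u)>4s_{j-1}$. On $N_{s_{j-1}}[u]$ we then have $G_0>2s_{j-1}$, and so $p_1=\dots=p_j=0$. By \ref{M1}, it follows that $\pi_i=\rho_{i,0}\circ\dots\circ\rho_{1,0}$ on $N_1[u]$ for all $i\le j$. By~\eqref{eq:deep}, we get $\tau(u)\le j\le n$. Evaluating these compositions only requires the sets $U_1,\dots,U_j$ inside $N_{s_j}[u]$. This proves~\ref{it:local}.

It remains to bound $\lambda(Z_n)$. Split a discrete $r_n$-cube $X$ into $L^d$ discrete $r_{n-1}$-cubes. If $u\in X\cap Z_n$, then some $y\in U_n$ satisfies $|\dist(u,y)-Mr_n|\le16Mr_{n-1}$. Such a point $y$ is within distance $3Mr_n$ of a fixed corner of $X$, so there are at most $P$ candidates for it. Moreover, one of the $d$ orbit coordinates of $u-y$ is within $16Mr_{n-1}$ of $\pm Mr_n$. Thus $X\cap Z_n$ is covered by $2dP$ slabs, each of which meets at most $33ML^{d-1}$ of the smaller cubes. In total, $Z_n$ meets at most $CL^{d-1}$ of them. Since $Z_n\subseteq Z_{n-1}$, induction shows that every discrete $r_n$-cube has at most $(CL^{d-1})^n$ points in $Z_n$. Integrating over the position of its corner gives $\lambda(Z_n)\le(C/L)^n\le r_n^{-\kappa}$.
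\end{proof}

\section{Using Merging Sequences to Round Flows}\label{sec:round}

Fix the merging sequence given by Lemma~\ref{lem:merge}.

\subsection{Dealing with One Orbit}

We begin with a standard discrete Poincar\'e lemma. By a \emph{signed sum} of values of a chain $g$, we mean a sum whose terms are coordinates of values $g(v)$, taken with signs $\pm$ and possibly repeated. A \emph{box} in an orbit is a product of $d$ integer intervals.

\begin{lemma}\label{lem:K}
For each $y\in\T^k$ there is a linear operator $K_y$, taking $j$-chains on the orbit of $y$ to $(j+1)$-chains, such that
\begin{equation}\label{eq:K}
\dv K_yg+K_y\dv g=g\qquad\text{for every $1$-chain or $2$-chain }g.
\end{equation}
Each coordinate of $K_yg(u)$ is a signed sum of at most $3\dist(y,u)$ values of $g$ in the smallest box containing $y$ and $u$. The form of this sum, with positions taken relative to $u$, depends only on $y-u$.
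\end{lemma}

\begin{proof}
Identify the orbit with $\Z^d$ so that $y=0$. For $i\in\{1,2,3\}$, let $E_ig(u)$ be the value of $g$ at the projection of $u$ to the hyperplane $u_i=0$. Let $S_ig$ be the partial sum of $g$ in direction $i$, that is, the unique chain with $\nabla_iS_ig=g$ that vanishes on this hyperplane. Then $S_i\nabla_ig=g-E_ig$, and $S_i$ commutes with $\nabla_j$ for $j\ne i$. Put
\[
K^{(i)}g:=e_i\wedge S_ig\qquad\text{and}\qquad\Pi_ig:=e_i\wedge\iota_iE_ig.
\]
In $\dv K^{(i)}g+K^{(i)}\dv g$, the terms involving $\nabla_j$ with $j\ne i$ cancel by~\eqref{eq:ext}. Hence
\[
\dv K^{(i)}g+K^{(i)}\dv g=\iota_i(e_i\wedge g)+e_i\wedge\iota_i(g-E_ig)=g-\Pi_ig.
\]
As $\dv\dv=0$, this identity shows that $\Pi_i$ commutes with $\dv$. So the operator $K_y:=K^{(1)}+K^{(2)}\Pi_1+K^{(3)}\Pi_2\Pi_1$ satisfies, by telescoping,
\[
\dv K_yg+K_y\dv g=g-\Pi_3\Pi_2\Pi_1g.
\]
The map $\omega\mapsto e_i\wedge\iota_i\omega$ fixes $e_I$ if $i\in I$ and kills it otherwise. Thus $\Pi_3\Pi_2\Pi_1$ vanishes on $j$-chains for $j\le2$, which gives~\eqref{eq:K}. The remaining claims are clear from the formula for $K_y$.
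\end{proof}

\subsection{Removing the Base Point}

The following lemma is the key step of the proof.

\begin{lemma}\label{lem:H}
There is a linear operator $H$ from flows on $\T^k$ to $2$-chains such that:
\begin{enumerate}[(i)]
\item\label{it:H1} if $\dv g\equiv0$, then $\dv Hg\equiv g$,
\item\label{it:H2} if $\tau(u)=n$, then each coordinate of $Hg(u)$ is a signed sum of $O(r_n^2)$ values of $g$ in $N_{s_n}[u]$, whose form relative to $u$ depends only on the history of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$ and $z$ in the same orbit, consider the $3$-chain $w_{y,z}:=K_z(K_yg-K_zg)$ on that orbit. Define $3$-chains $W_j$ and $2$-chains $h_n$ on $\T^k$ by
\[
W_j(u):=w_{\pi_{j-1}(u),\,\pi_j(u)}(u),\qquad h_n(u):=(K_{\pi_n(u)}g)(u)+\sum_{j=1}^n\dv W_j(u),
\]
and let $Hg(u):=h_{\tau(u)}(u)$.

For $v\in N_1[u]$, the points $v$, $\pi_{j-1}(v)$ and $\pi_j(v)$ lie in the box $N_{s_j}[u]$ by \ref{M1}. So, by Lemma~\ref{lem:K}, each coordinate of $W_j(v)$ is a signed sum of $O(r_j^2)$ values of $g$ in this box, of a form determined by the positions of these three points relative to $u$. The first term of $h_n(u)$ is handled in the same way, and summing over $j$ gives~\ref{it:H2}.

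Now suppose that $\dv g\equiv0$. The operators $K_y$ preserve integrality, so~\eqref{eq:K} gives $\dv K_yg\equiv g$ for every $y$. Hence $\dv(K_yg-K_zg)\equiv0$, and a second application of~\eqref{eq:K} gives
\[
\dv w_{y,z}\equiv K_yg-K_zg.
\]
If $n\ge\tau(u)$, then $\pi_n$ and $\pi_{n+1}$ are constant on $N_1[u]$ by \ref{M2}, with values $y$ and $z$ say. Thus $W_{n+1}=w_{y,z}$ on $N_1[u]$, and
\[
h_{n+1}(u)-h_n(u)=K_zg(u)-K_yg(u)+\dv w_{y,z}(u)\equiv0.
\]
It follows that $Hg(u)\equiv h_n(u)$ for all $n\ge\tau(u)$.

Finally, given $u$, choose $n$ so that $\tau\le n$ on $N_1[u]$, and let $y:=\pi_n(u)$. On $N_1[u]$ we have $Hg\equiv h_n=K_yg+\dv(W_1+\dots+W_n)$. Since $\dv\dv=0$, we conclude that $\dv Hg(u)\equiv\dv K_yg(u)\equiv g(u)$.
\end{proof}

\subsection{The Integer-Valued Flow}\label{sec:F}

Take $f$ and $f_n$ from Lemma~\ref{lem:real}. The flow $f-\dv(Hf-\lfloor Hf\rfloor)$, with integer parts taken coordinatewise, is already bounded and integer-valued. To make each of its values depend on finitely many values of $\chi$, we take the integer part of an approximation instead. Define
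\begin{equation}\label{eq:F}
J(u):=\big\lfloor(Hf_{\tau(u)})(u)\big\rfloor\qquad\text{and}\qquad F:=f-\dv(Hf-J).
\end{equation}
Then $\dv F=\chi$, and $F$ is integer-valued by Lemma~\ref{lem:H}\ref{it:H1}. By Lemmas~\ref{lem:real} and~\ref{lem:H}\ref{it:H2},
\begin{equation}\label{eq:err}
|Hf(u)-Hf_n(u)|=O\big(q^{k-\e}r_n^{3-m\e}\big)\qquad\text{whenever }n\ge\tau(u).
\end{equation}
Recall that $m\e>3$. Taking $n=\tau(u)$ shows that $\|Hf-J\|=O(q^{k-\e})$. As $\|f\|=O(q^{k-\e})$ as well, we get $\|F\|=O(q^{k-\e})$. By~\eqref{eq:many}, we can now fix $q$ so large that $F$ satisfies the hypotheses of Lemma~\ref{lem:match}.

Call $u,u'\in\T^k$ \emph{$n$-alike} if
\begin{itemize}
\item for all $v\in N_1[0]$, the points $u+v$ and $u'+v$ have the same history and $\tau(u+v)\le n$,
\item for all $v\in N_{3s_n}[0]$, we have $\chi(u+v)=\chi(u'+v)$.
\end{itemize}

\begin{lemma}\label{lem:alike}
There is $n_0$ such that $F(u)=F(u')$ whenever $u$ and $u'$ are $n$-alike for some $n\ge n_0$.
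\end{lemma}

\begin{proof}
The flow $F_n:=f_n-\dv(Hf_n-J)$ takes the same value at $u$ and $u'$. Indeed, by Lemma~\ref{lem:H}\ref{it:H2}, $F_n(u)$ is determined by the histories of the points of $N_1[u]$ and the values of $f_0,\dots,f_n$ on $N_{s_n+1}[u]$, and these flows are $s_n$-local functions of $\chi$. By Lemma~\ref{lem:real} and~\eqref{eq:err}, we have $|F-F_n|=O(r_n^{3-m\e})$ at both $u$ and $u'$. This is less than $1/2$ for large $n$, and $F$ is integer-valued.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Apply Lemma~\ref{lem:match} to the flow $F$ in~\eqref{eq:F}. For Parts~\ref{it:a} and~\ref{it:b}, it suffices to show that the level sets of $F$ belong to $\cS$ and to $\cD$, since the pieces then do too.

\subsection{Dimension of Boundaries}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{it:a}]
Cut $\T^k$ into a grid of cubes of side $\delta$, where $1/\delta$ is a large integer. Let $n$ be the largest integer with $r_n\le\delta^{-\e/(d+1)}$; we may assume that $n\ge n_0$. Call a grid cube \emph{clean} if all translates by elements of $N_{3s_n}[0]$ of $\chi$ and of the indicator functions of $U_1,\dots,U_n$ are constant on it. By~\eqref{eq:box}, the cubes that are not clean have total volume
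\[
O\big(r_n^d(\delta^\e+n\delta)\big)=O\big(\delta^{\e/(d+1)}\log(1/\delta)\big)=O(\delta^\zeta).
\]
By Lemma~\ref{lem:merge}\ref{it:small}, a clean cube is either contained in $N_1[Z_n]$ or disjoint from it, and those of the first kind have total volume at most $3^dr_n^{-\kappa}=O(\delta^\zeta)$. In a clean cube of the second kind, any two points are $n$-alike by Lemma~\ref{lem:merge}\ref{it:local}, so $F$ is constant there by Lemma~\ref{lem:alike}.

Thus $F$ is non-constant on only $O(\delta^{\zeta-k})$ grid cubes. As our cubes are closed, these cubes cover the boundary of every level set of $F$. So the level sets belong to $\cS$.
\end{proof}

\subsection{Borel Complexity}

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{it:b}]
Given $u\in\T^k$, choose $n\ge n_0$ with $\tau\le n$ on $N_1[u]$. The set of points that are $n$-alike to $u$ contains $u$, and $F$ is constant on it. This set belongs to $\cD$, by Lemma~\ref{lem:merge}\ref{it:open} and because the level sets of $\chi$ do. Only countably many sets arise in this way, so each level set of $F$ lies in $\bSigma(\cA)$. Its complement is the union of the other level sets, so it lies in $\cD$.
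\end{proof}

\subsection{Pieces of Positive Measure}

\begin{proof}[Proof of Theorem~\ref{th:main}\ref{it:c}]
Assume~\eqref{eq:c}. Translating $B$ translates the null set in~\eqref{eq:c}. So, before starting the construction, we can arrange that this set misses the countable set $\Q(\theta)^k$. This remains true after the dilation by $q$.

Let $\psi:A\to B$ be the bijection constructed above. Its pieces are the non-empty sets $A_t:=\{z\in A:\psi(z)=z+t\}$, and they lie in $\cS\cap\cD$. Suppose that a piece $A_t$ is null. Since $t\in\Z[\theta]^k$, the non-empty set $A\cap(B-t)$ has positive measure. All pieces have null boundaries, so there are pieces $A_{t'},A_{t''}$ and a cube $Q$ with
\[
Q\subseteq A_{t'}\qquad\text{and}\qquad Q+t\subseteq A_{t''}+t''.
\]
These two pieces are non-null, so $t''\ne t$. By shrinking $Q$, we may assume that it is disjoint from $Q':=Q+t-t''\subseteq A_{t''}$ and that $2\lambda(Q)<\min\{\lambda(A_{t'}),\lambda(A_{t''})\}$.

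Now exchange the images of the two cubes: translate $Q$ onto $\psi(Q')=Q+t$, and $Q'$ onto $\psi(Q)=Q+t'$. The result is again an equidecomposition with pieces in $\cS\cap\cD$. Every piece that was changed or created, including $A_t$, now has positive measure. Repeating this for each remaining null piece completes the proof.
\end{proof}

\end{document}
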